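\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmintro}{Theorem \ref{thm:main}}
\newtheorem*{corintro}{Corollary \ref{cor:two-sided}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cat}{\mathscr{C}\mathrm{at}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sha}{\mathscr{S}\mathrm{ha}}
\newcommand{\Cocone}{\mathscr{C}\mathrm{ocone}}
\newcommand{\biHH}{\mathrm{biHH}}
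\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\St}{\mathscr{S}\mathrm{t}}
\newcommand{\Un}{\mathscr{U}\mathrm{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Shadows are Traces, by Rotating Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadows axiomatize the cyclic invariance of Hochschild homology. A theorem of Hess and Rasekh identifies shadows on a bicategory $\B$ with functors out of its Hochschild homology $\biHH(\B)$, the pseudo-colimit of its cyclic bar construction.

We give a short, elementary proof. A simplicial operator changes the composite of a cyclic word by a single rotation, so one formula turns a shadow into a cocone, and each cocone equation is one instance of the hexagon axiom.

The statement needs one correction. The shadows corepresented by $\biHH(\B)$ are those required to satisfy only the first of Ponto's two unit axioms. If both are imposed, the equivalence fails already for the group of order two. We show that it then holds for an explicit quotient of $\biHH(\B)$.
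\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From shadows to traces}
Ponto introduced shadows in order to define traces in bicategories, with applications to fixed point theory \cite{Pon10,PS13}. A shadow on $\B$ assigns an object $\sh{K}$ of a category $\D$ to each endomorphism $K$ in $\B$ and comes with coherent isomorphisms $\theta_{F,G}\colon\sh{FG}\to\sh{GF}$. Topological Hochschild homology is the leading example \cite{CP19}.

Hess and Rasekh \cite{HR} turned this relationship around. They attached to $\B$ a category $\biHH(\B)$, its Hochschild homology, and their main theorem \cite[Theorem 3.20]{HR} asserts that shadows on $\B$ are equivalent to \emph{traces}, i.e., functors out of $\biHH(\B)$. The aim of this note is a direct proof of that theorem, in the following form.

\begin{thmintro}
Let $\B$ be a bicategory and $\D$ a category. There is an equivalence of categories
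\[
\Fun\big(\biHH(\B),\D\big)\xrightarrow{\ \simeq\ }\Sha_1(\B,\D),
\]
natural in $\B$ and $\D$, which factors through the category of cocones.
\end{thmintro}

\subsection{One unit axiom or two}
The subscript records a necessary correction. The definition of a shadow displays a hexagon and two unit triangles, which say that $\theta_{K,U}$ and $\theta_{U,K}$ are identities up to unitors. We write $\Sha_1$ for the category of \emph{one-sided} shadows, subject to the hexagon and the first triangle, and $\Sha_2$ for that of \emph{two-sided} shadows, subject to all three.

Both triangles are printed in \cite[Definition 2.3]{HR}. \emph{If both are required to commute, then \cite[Theorem 3.20]{HR} is false} (Proposition \ref{prop:counterexample}). The argument of \cite{HR} in fact concerns $\Sha_1$: Lemma B.1 there verifies the first triangle and appeals to symmetry for the second, Lemma B.4 uses only the first, and only the first occurs in the presentation of $\biHH(\B)$ in Theorem C.11. For two-sided shadows the correct statement is as follows.

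\begin{corintro}
The category $\biHH(\B)$ contains a canonical automorphism $\tau_K$ for each endomorphism $K$ in $\B$. If $\biHH(\B)/\tau$ is the quotient in which these become identities, then there is a natural equivalence
\[
\Fun\big(\biHH(\B)/\tau,\D\big)\xrightarrow{\ \simeq\ }\Sha_2(\B,\D).
\]
\end{corintro}

\subsection{From obstruction theory to rotating words}
A trace is a cocone on the truncated cyclic bar construction, so the substance of the theorem is that a shadow extends to a cocone, essentially uniquely. In \cite[Appendices A and B]{HR} the extension is specified on generators. Its consistency is then studied by means of computads, cofibrant replacements in Lack's model structure, and a case analysis of obstructions. The resulting lifting theorem is applied a second time to handle morphisms.

We instead write down the whole cocone. A simplicial operator $u\colon[m]\to[n]$ affects the composite of a cyclic word $(F_0,\dots,F_n)$ only by moving the letters after $F_{u(m)}$ to the front. We therefore set
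\[
C_n(F_0,\dots,F_n)=\sh{F_0\cdots F_n},\qquad
c_u=\theta_{F_0\cdots F_{u(m)},\;F_{u(m)+1}\cdots F_n}.
\]
The cocone equation asks that moving two blocks in succession agree with moving them together, and this is the hexagon. Since all operators are treated at once, the proof needs no presentation of the indexing category and has no cases.

\subsection{Related work}
The plan of comparing shadows and cocones by a pair of functors $\St$ and $\Un$, the definition of $\St$, and the functors $C_n$ above are taken from \cite{HR}.

The mechanism behind the formula for $c_u$ is classical in descent theory. A one-sided shadow is a descent datum for the cosimplicial category of functors from the cyclic bar construction to $\D$, and one extends a descent datum by choosing a vertex in each simplex; compare \cite[Section 4.1]{Vis05} and \cite[Section 2]{Str04}. Lucatelli Nunes proves in general, in the language of pseudo-Kan extensions, that descent objects are conical bilimits \cite[Section 4]{LN18}. Our formula results from choosing the last vertex.

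The closest precedent for traces is due to Kaledin \cite[Lemma 2.3]{Kal15}. By a descent argument, he identifies trace functors on a monoidal category with functors on its cyclic nerve that invert cocartesian maps. His trace functors are two-sided, and accordingly his nerve lies over Connes' cyclic category rather than over the simplex category. Beliakova, Putyra and Wehrli relax Ponto's definition to that of a preshadow and show that the horizontal trace is the universal preshadow when $\B$ has left duals \cite[Theorem 3.5]{BPW19}. None of these results is used below.

\subsection{Notation}
Bicategories and categories are small with respect to a suitable universe. We compose $1$-cells in diagrammatic order, so $F\colon X\to Y$ and $G\colon Y\to Z$ have composite $FG$, and we write $U$ for any unit $1$-cell. All other composites are written in the usual order. The category $\Delta_{\leq2}$ consists of the ordinals $[0],[1],[2]$ and the monotone maps between them. We name a monotone map by its list of values, as in $(i)\colon[0]\to[n]$ and $(i,j)\colon[1]\to[n]$.

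\subsection{Background}\label{subsec:background}
The only outside result needed for the theorem is coherence for bicategories \cite{MP85}. It states that any two composites of the same string of $1$-cells, with arbitrary brackets and inserted units, are related by exactly one isomorphism formally built from associators and unitors. We call this isomorphism a \emph{rebracketing}. It is natural in the letters of the string and never changes their order.

We omit rebracketings, and their images under functors, from formulas. There is no ambiguity in restoring them, since they are unique and since every natural transformation commutes with rebracketings of its arguments.

To make sense of naturality in $\B$ we also use coherence for pseudofunctors \cite[Chapter 2]{Gur13}: all formal diagrams built from rebracketings and the constraints of a pseudofunctor commute.

\section{One-sided and two-sided shadows}

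We begin with Ponto's axioms, keeping the two unit conditions apart. From now on $\B$ is a bicategory and $\D$ is a category.

\begin{defn}\label{def:shadow}
A \emph{one-sided shadow} on $\B$ with values in $\D$ is a functor $\sh{-}\colon\coprod_X\B(X,X)\to\D$ together with isomorphisms $\theta_{F,G}\colon\sh{FG}\to\sh{GF}$, natural in $F\colon X\to Y$ and $G\colon Y\to X$, such that
\begin{align}
\theta_{F,GH}&=\theta_{HF,G}\circ\theta_{FG,H},\tag{Hex}\label{eq:hex}\\
\theta_{K,U}&=\id_{\sh{K}}\tag{U1}\label{eq:u1}
\end{align}
for all cyclically composable $F,G,H$ and all endomorphisms $K$. It is \emph{two-sided} if moreover
\begin{equation}
\theta_{U,K}=\id_{\sh{K}}.\tag{U2}\label{eq:u2}
\end{equation}
A \emph{morphism} of shadows is a natural transformation $\alpha\colon\sh{-}\to\sh{-}'$ satisfying
\begin{equation}\label{eq:shadow map}
\alpha_{GF}\circ\theta_{F,G}=\theta'_{F,G}\circ\alpha_{FG}.
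\end{equation}
One-sided shadows form a category $\Sha_1(\B,\D)$. The two-sided ones form a full subcategory $\Sha_2(\B,\D)$, which is closed under isomorphism by \eqref{eq:shadow map}.
\end{defn}

With rebracketings restored, \eqref{eq:hex} is the hexagon of \cite[Definition 2.3]{HR}, while \eqref{eq:u1} and \eqref{eq:u2} are its left and right triangles. Reading composites in the opposite order makes no difference, as the substitution $\theta_{F,G}\mapsto\theta_{G,F}^{-1}$ turns each axiom into its mirror image. Our morphisms are those of \cite[Definition 3.16]{HR}, where the two further conditions are instances of the naturality of $\alpha$.

\begin{rmk}
Taking the first letter in \eqref{eq:hex} to be a unit gives $\theta_{U,GH}=\theta_{H,G}\circ\theta_{G,H}$. Thus \eqref{eq:u2} says that $\theta$ is an involution (cf.\ \cite[Proposition 4.3]{PS13}). The two unit axioms play different roles: $\theta_{K,U}$ moves nothing, whereas $\theta_{U,K}$ carries $K$ once around the circle.
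\end{rmk}

\section{Shadows vs.\ Cocones}

In this section we describe the cyclic bar construction by a closed formula, state the theorem, and deduce its consequences for two-sided shadows.

\subsection{The cyclic bar construction}
For $n\geq0$, let
\[
N_n=\coprod_{X_0,\dots,X_n}\B(X_0,X_1)\times\B(X_1,X_2)\times\dots\times\B(X_n,X_0).
\]

\begin{notn}
For $x=(F_0,\dots,F_n)$ in $N_n$ and $0\leq i\leq j\leq n$, we consider the strings
\[
F_{\leq i}=F_0\cdots F_i,\qquad F_{(i,j]}=F_{i+1}\cdots F_j,\qquad F_{>j}=F_{j+1}\cdots F_n.
\]
A string also stands for its composite, bracketed from the left. The composite of an empty string is the appropriate unit.
\end{notn}

A monotone map $u\colon[m]\to[n]$ induces the functor $u^*\colon N_n\to N_m$ given by
\[
u^*x=\big(F_{>u(m)}F_{\leq u(0)},\ F_{(u(0),u(1)]},\ \dots,\ F_{(u(m-1),u(m)]}\big).
\]
In other words, we write the letters around a circle and cut it after each of $F_{u(0)},\dots,F_{u(m)}$. If $u^*x=(G_0,\dots,G_m)$, then concatenating entries gives the equalities of strings
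\begin{equation}\label{eq:strings}
G_{\leq i}=F_{>u(m)}F_{\leq u(i)},\qquad
G_{(i,j]}=F_{(u(i),u(j)]},\qquad
G_{>j}=F_{(u(j),u(m)]}.
\end{equation}
Hence, for $v\colon[k]\to[m]$, corresponding entries of $v^*u^*x$ and $(uv)^*x$ are composites of the same string, and rebracketing gives a natural isomorphism $v^*u^*\cong(uv)^*$. Also $\id^*=\id$. The pseudofunctor axioms hold because rebracketings are unique, so we obtain a pseudofunctor $N\colon\Delta_{\leq2}^{op}\to\cat$.

Its faces and degeneracies are
\begin{equation}\label{eq:faces}
\begin{gathered}
(1)^*(F,G)=FG,\qquad (0)^*(F,G)=GF,\qquad (0,0)^*K=(K,U),\\
(1,2)^*(F,G,H)=(FG,H),\qquad (0,2)^*(F,G,H)=(F,GH),\\
(0,1)^*(F,G,H)=(HF,G),\\
(0,0,1)^*(F,G)=(F,U,G),\qquad (0,1,1)^*(F,G)=(F,G,U),
\end{gathered}
\end{equation}
and the simplicial identities are witnessed by associators and unitors. Thus $N$ is the diagram denoted $\mathrm{biN}^{cy}_\bullet(\B)$ in \cite[Section 3.1]{HR}. The next two definitions spell out \cite[Definitions 3.11 and 3.5]{HR}.

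\begin{defn}
A \emph{cocone} $(C,c)$ on $N$ with values in $\D$ consists of functors $C_n\colon N_n\to\D$ for $n\leq2$ and, for each $u\colon[m]\to[n]$ in $\Delta_{\leq2}$, isomorphisms $c_u(x)\colon C_n(x)\to C_m(u^*x)$ natural in $x$, such that
\begin{equation}\label{eq:cocone}
c_{uv}(x)=c_v(u^*x)\circ c_u(x).
\end{equation}
(The case $u=v=\id$ forces $c_{\id}=\id$.) A \emph{morphism} of cocones is a family of natural transformations $\alpha_n\colon C_n\to C'_n$ such that
\begin{equation}\label{eq:cocone map}
\alpha_m(u^*x)\circ c_u(x)=c'_u(x)\circ\alpha_n(x).
\end{equation}
We denote the resulting category by $\Cocone(\B,\D)$.
\end{defn}

\begin{defn}\label{def:biHH}
The \emph{Hochschild homology} $\biHH(\B)$ is the pseudo-colimit of $N$. That is, it carries a universal cocone, composition with which is an equivalence
\[
\Comp\colon\Fun\big(\biHH(\B),\D\big)\to\Cocone(\B,\D)
\]
for every category $\D$.
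\end{defn}

To construct it, adjoin to $N_0\sqcup N_1\sqcup N_2$ an isomorphism $c_u(x)\colon x\to u^*x$ for each $u$ and $x$, and impose naturality and \eqref{eq:cocone}. For this model $\Comp$ is an isomorphism of categories. In particular, it is a colimit in the $(2,1)$-category of categories, and any other such colimit is equivalent to it, compatibly with the cocones.

\subsection{The equivalence and its consequences}
A cocone $(C,c)$ determines the data of a shadow, namely
\begin{equation}\label{eq:st}
\sh{-}=C_0,\qquad
\theta_{F,G}=c_{(0)}(F,G)\circ c_{(1)}(F,G)^{-1}\colon\sh{FG}\to\sh{GF}.
\end{equation}

\begin{thm}\label{thm:main}
Formula \eqref{eq:st} defines an equivalence $\St\colon\Cocone(\B,\D)\to\Sha_1(\B,\D)$. The composite
\[
\Fun\big(\biHH(\B),\D\big)\xrightarrow{\ \Comp\ }\Cocone(\B,\D)\xrightarrow{\ \St\ }\Sha_1(\B,\D)
\]
is an equivalence of categories, natural with respect to pseudofunctors in $\B$ and functors in $\D$.
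\end{thm}

The proof is given in Section \ref{sec:proof}. Applying $\St$ to the universal cocone yields the \emph{universal one-sided shadow} $(\sh{-}_{\univ},\theta^{\univ})$, with values in $\biHH(\B)$, and the equivalence sends a trace $T$ to $(T\sh{-}_{\univ},T\theta^{\univ})$. For an endomorphism $K$ in $\B$, let $\tau_K$ be the automorphism $\theta^{\univ}_{U,K}$ of $\sh{K}_{\univ}$.

\begin{cor}\label{cor:two-sided}
Let $\biHH(\B)/\tau$ be the quotient of $\biHH(\B)$ by the relations $\tau_K=\id$. The equivalence of Theorem \ref{thm:main} restricts to a natural equivalence
\[
\Fun\big(\biHH(\B)/\tau,\D\big)\xrightarrow{\ \simeq\ }\Sha_2(\B,\D).
\]
\end{cor}

\begin{proof}
The left side is the full subcategory of traces $T$ with $T\tau_K=\id$ for all $K$. This condition is \eqref{eq:u2} for the shadow of $T$. So the left side is the preimage, under an equivalence, of the full and isomorphism-closed subcategory $\Sha_2(\B,\D)$.
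\end{proof}

Passing to the quotient is necessary.

\begin{prop}\label{prop:counterexample}
Let $A=\mathbb{Z}/2$. Let $\B$ be the $2$-category with one object, with $A$ as its group of $1$-cells, and with only identity $2$-cells. Let $\D$ be the groupoid with one object and automorphism group $A$. Then $\Fun(\biHH(\B),\D)$ and $\Sha_2(\B,\D)$ are not equivalent.
\end{prop}

\begin{proof}
There is only one functor $\sh{-}$, and $\theta$ is a function $A\times A\to A$, for which naturality is vacuous. Put $\chi_k(g)=\theta_{k-g,g}$ for $k,g\in A$. The axioms \eqref{eq:hex}, \eqref{eq:u1} and \eqref{eq:u2} become, respectively,
\[
\chi_k(g+h)=\chi_k(g)+\chi_k(h),\qquad \chi_k(0)=0,\qquad \chi_k(k)=0.
\]
A one-sided shadow is therefore a pair $(\chi_0,\chi_1)$ of endomorphisms of $A$, and it is two-sided exactly when $\chi_1=0$. Since $A$ is abelian, \eqref{eq:shadow map} forces $\theta=\theta'$, so distinct shadows are not isomorphic. Hence $\Sha_2(\B,\D)$ has two isomorphism classes, while $\Fun(\biHH(\B),\D)\simeq\Sha_1(\B,\D)$ has four.
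\end{proof}

\begin{rmk}
The count of four can be checked independently. Here $\biHH(\B)$ is the free loop groupoid of $A$, as in \cite[Section 5.2]{HR}, which is $\D\sqcup\D$.
\end{rmk}

\section{Shadows vs.\ Cocones: The Proof}\label{sec:proof}

We show that $\St$ is well defined, construct a functor $\Un$ in the other direction, and check that the two are inverse equivalences. Throughout, $u\colon[m]\to[n]$ and $v\colon[k]\to[m]$ are maps in $\Delta_{\leq2}$, and $x=(F_0,\dots,F_n)$ is an object of $N_n$.

\begin{lemma}\label{lemma:st}
Formula \eqref{eq:st} and the assignment $\alpha\mapsto\alpha_0$ define a functor $\St\colon\Cocone(\B,\D)\to\Sha_1(\B,\D)$. Moreover, for every cocone and all $0\leq i\leq j\leq n$,
\begin{equation}\label{eq:edge}
\theta_{(i,j)^*x}=c_{(i)}(x)\circ c_{(j)}(x)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e=(i,j)$. By \eqref{eq:cocone},
\[
c_{(i)}(x)=c_{(0)}(e^*x)\circ c_e(x)\qquad\text{and}\qquad c_{(j)}(x)=c_{(1)}(e^*x)\circ c_e(x).
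\]
Cancelling $c_e(x)$ gives \eqref{eq:edge}. For $x=(K)$ and $i=j=0$, this equation is \eqref{eq:u1}. For $x=(F,G,H)$, together with \eqref{eq:faces}, it gives \eqref{eq:hex}:
\[
\theta_{HF,G}\circ\theta_{FG,H}
=c_{(0)}(x)\,c_{(1)}(x)^{-1}\,c_{(1)}(x)\,c_{(2)}(x)^{-1}
=\theta_{F,GH}.
\]
If $\alpha$ is a morphism of cocones, then \eqref{eq:cocone map} for the two maps $[0]\to[1]$ shows that $\alpha_0$ satisfies \eqref{eq:shadow map}.
\end{proof}

\begin{lemma}\label{lemma:un}
The formulas
\[
C_n(x)=\sh{F_0\cdots F_n},\qquad
c_u(x)=\theta_{F_{\leq u(m)},\,F_{>u(m)}},\qquad
\alpha_n(x)=\alpha_{F_0\cdots F_n}
\]
define a functor $\Un\colon\Sha_1(\B,\D)\to\Cocone(\B,\D)$.
\end{lemma}

\begin{proof}
By \eqref{eq:strings}, the entries of $u^*x$ concatenate to $F_{>u(m)}F_{\leq u(m)}$, so $c_u(x)$ is a natural isomorphism $C_n(x)\to C_m(u^*x)$. Cut $F_0\cdots F_n$ into the three blocks
\[
P=F_{\leq uv(k)},\qquad Q=F_{(uv(k),u(m)]},\qquad R=F_{>u(m)}.
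\]
Again by \eqref{eq:strings}, the entries of $u^*x$ of index at most $v(k)$ concatenate to $RP$, and the remaining ones to $Q$. Therefore
\[
c_{uv}(x)=\theta_{P,QR},\qquad c_v(u^*x)=\theta_{RP,Q},\qquad c_u(x)=\theta_{PQ,R},
\]
and \eqref{eq:cocone} is \eqref{eq:hex} for the triple $(P,Q,R)$. For a morphism of shadows, \eqref{eq:cocone map} is \eqref{eq:shadow map} for the pair $(F_{\leq u(m)},F_{>u(m)})$. Identities and composites are preserved, since they are formed componentwise.
\end{proof}

\begin{lemma}\label{lemma:inverse}
We have $\St\,\Un=\id$, and there is a natural isomorphism $\id\cong\Un\,\St$.
\end{lemma}

\begin{proof}
The functor $\St\,\Un$ leaves $\sh{-}$ and morphisms unchanged. It replaces $\theta_{F,G}$ by $\theta_{F,G}\circ\theta_{FG,U}^{-1}$, which equals $\theta_{F,G}$ by \eqref{eq:u1}.

Now let $(C,c)$ be a cocone with associated shadow $(C_0,\theta)$, and write $(\bar C,\bar c)=\Un\,\St(C,c)$. The last vertex provides natural isomorphisms
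\[
\lambda_n(x)=c_{(n)}(x)\colon C_n(x)\to C_0(F_0\cdots F_n)=\bar C_n(x).
\]
Since $(F_{\leq u(m)},F_{>u(m)})=(u(m),n)^*x$, equations \eqref{eq:cocone} and \eqref{eq:edge} give
\[
\lambda_m(u^*x)\circ c_u(x)
=c_{(u(m))}(x)
=\theta_{(u(m),n)^*x}\circ c_{(n)}(x)
=\bar c_u(x)\circ\lambda_n(x).
\]
So $\lambda$ is an isomorphism of cocones. Its naturality in $(C,c)$ is \eqref{eq:cocone map} for the maps $(n)\colon[0]\to[n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\St$ is an equivalence by Lemmas \ref{lemma:st}, \ref{lemma:un} and \ref{lemma:inverse}, and $\Comp$ is one by Definition \ref{def:biHH}. Both commute with postcomposition by a functor $\D\to\D'$, which is naturality in $\D$.

Let $\Phi\colon\B'\to\B$ be a pseudofunctor. Applied entrywise, it gives a pseudonatural transformation of cyclic bar constructions, whose structure isomorphisms $\phi\colon u^*\Phi x\to\Phi u^*x$ are built from the constraints of $\Phi$. Cocones and shadows are pulled back along $\Phi$ by the formulas
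\[
\Phi^*(C,c)=\big(C_n\Phi,\ C_m(\phi)\circ c_u(\Phi x)\big),\qquad
\Phi^*(\sh{-},\theta)=\big(\sh{\Phi-},\ \sh{\phi}\circ\theta_{\Phi F,\Phi G}\circ\sh{\phi}^{-1}\big).
\]
Substituting the first into \eqref{eq:st} yields the second, so $\St\,\Phi^*=\Phi^*\St$. Finally, $\biHH(\Phi)$ is by definition the functor corresponding to the pullback of the universal cocone, so $\Comp$ is natural in $\B$ as well.
\end{proof}

\begin{rmk}
The bound $n\leq2$ was never used. The same three lemmas therefore show that the pseudo-colimit of the untruncated cyclic bar construction also corepresents $\Sha_1(\B,-)$, and so is equivalent to $\biHH(\B)$.
\end{rmk}

\begin{thebibliography}{BPW19}

\bibitem[BPW19]{BPW19}
A.~Beliakova, K.~K. Putyra, and S.~M. Wehrli,
\emph{Quantum link homology via trace functor I},
Invent. Math. \textbf{215} (2019). Numbering as in arXiv:1605.03523.

\bibitem[CP19]{CP19}
J.~A. Campbell and K.~Ponto,
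\emph{Topological Hochschild homology and higher characteristics},
Algebr. Geom. Topol. \textbf{19} (2019). arXiv:1803.01284.

\bibitem[Gur13]{Gur13}
N.~Gurski,
\emph{Coherence in three-dimensional category theory},
Cambridge Tracts in Mathematics 201, Cambridge University Press, 2013.

\bibitem[HR]{HR}
K.~Hess and N.~Rasekh,
\emph{Shadows are bicategorical traces},
arXiv:2109.02144. Numbering as in the version dated June 2025.

\bibitem[Kal15]{Kal15}
D.~Kaledin,
\emph{Trace theories and localization},
in: Stacks and categories in geometry, topology, and algebra, Contemp. Math. 643, Amer. Math. Soc., 2015. arXiv:1308.3743.

\bibitem[LN18]{LN18}
F.~Lucatelli Nunes,
\emph{Pseudo-Kan extensions and descent theory},
Theory Appl. Categ. \textbf{33} (2018). arXiv:1606.04999.

\bibitem[MP85]{MP85}
S.~Mac Lane and R.~Par\'e,
\emph{Coherence for bicategories and indexed categories},
J. Pure Appl. Algebra \textbf{37} (1985), 59--80.

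\bibitem[Pon10]{Pon10}
K.~Ponto,
\emph{Fixed point theory and trace for bicategories},
Ast\'erisque \textbf{333} (2010). arXiv:0807.1471.

\bibitem[PS13]{PS13}
K.~Ponto and M.~Shulman,
\emph{Shadows and traces in bicategories},
J. Homotopy Relat. Struct. \textbf{8} (2013). arXiv:0910.1306.

\bibitem[Str04]{Str04}
R.~Street,
\emph{Categorical and combinatorial aspects of descent theory},
Appl. Categ. Structures \textbf{12} (2004). arXiv:math/0303175.

\bibitem[Vis05]{Vis05}
A.~Vistoli,
\emph{Grothendieck topologies, fibered categories and descent theory},
in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
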